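\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref,lmodern}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}

\title{On generalized KM-arcs in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the generalized Korchm\'aros--Mazzocca arcs with a nucleus in
$\PG(2,q)$ for every odd $q$. Equivalently, we determine the sets of lines of
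$\AG(2,q)$ that cover each point either $0$ or $m\ge2$ times: they are unions
of parallel classes or arise from scattered subspaces. This extends the
theorem of Ball, Blokhuis and Mazzocca on maximal arcs. In characteristic at
least five we also classify, with no assumption of a nucleus, the generalized
KM-arcs of type $(0,m,t)$ for which $t\le m$ or $m\nmid\gcd(q,t)$.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $\cS$ be a set of points of
$\PG(2,q)$. A line is an \emph{$i$-secant} if it contains exactly $i$ points of
$\cS$, and is \emph{external} if it contains none. For positive integers $m$
and $t$, a \emph{generalized KM-arc of type $(0,m,t)$} is a proper subset
$\cS$ of size $q(m-1)+t$ that meets every line in $0$, $m$ or $t$
points~\cite{CW21}. When $t\ne m$, the condition on the size says that each
point of $\cS$ is on exactly one $t$-secant. A point outside $\cS$ that lies
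on all the $t$-secants is called a \emph{nucleus}.

Three classical objects are special cases. For $t=m$ one obtains the maximal
arcs of degree $m$. Denniston~\cite{Den69} constructed these for every divisor
$m$ of an even $q$, whereas Ball, Blokhuis and Mazzocca~\cite{BBM97} proved
that none with $1<m<q$ exists when $q$ is odd. For $t=1<m$ one obtains the
regular semiovals, which G\'acs~\cite{Gacs06} showed to be ovals or unitals.
For $m=2$ one obtains the arcs of Korchm\'aros and Mazzocca~\cite{KM90}. If
$2<t<q$, these exist only for even $q$, and they have a nucleus by a theorem
of G\'acs and Weiner~\cite{GW03}.

Csajb\'ok and Weiner~\cite{CW21} introduced the common generalization and
took up its classification. They proved that, unless $p$ divides both $m$ and
$t$, a generalized KM-arc is a collinear set, a union of concurrent lines with
the vertex removed, an oval, a unital, or a maximal arc with at most one point
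removed~\cite[Theorem~6.10]{CW21}. They also determined the arcs with $m=q$ or
$t=q$~\cite[Proposition~2.11]{CW21}. This left open the case
\begin{equation}\label{eq:open}
 p\mid m,\qquad p\mid t,\qquad m,t<q.
\end{equation}
For even $q$ it contains the classification of hyperovals. For odd $q$ it
contains the theorem on maximal arcs, together with two families of examples
given in~\cite{CW21}. One has type $(0,s,q-q/s)$, where $\F_s$ is a proper
subfield of $\F_q$, and has a nucleus. The other, due to Mason~\cite{Mason84},
has type $(0,2q/3,q/3)$ in characteristic three. In the direction of
nonexistence, the bound of Ball, Blokhuis, G\'acs, Sziklai and
Weiner~\cite{BBGSW07} on divisible point sets gives $t\ge(p-1)m$ when $m$
divides $t$.

We solve the classification problem for arcs with a nucleus over every field
of odd order. Let $\F_s$ be a subfield of $\F_q$, possibly $\F_q$ itself, and
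let $\Tr:\F_q\to\F_s$ be the trace. An $\F_s$-subspace $U$ of $\F_q^2$ is
\emph{scattered} if it meets each one-dimensional $\F_q$-subspace in at most
$s$ vectors~\cite{BL00}. For such a subspace put
\[
 \cS(U)=\{[\bu,z]:\bu\in U\setminus\{0\},\ z\in\F_q,\ \Tr(z)\ne0\}
 \subset\PG(2,q).
\]

\begin{theorem}\label{thm:nucleus}
Let $q$ be odd, let $m\ge2$, and let $\cS$ be a nonempty subset of $\PG(2,q)$
not containing the point $N$. Every line not through $N$ meets $\cS$ in $0$ or
$m$ points if and only if one of the following holds.
\begin{enumerate}
\item $\cS$ is the union of $m$ lines through $N$, with $N$ removed.
\item In suitable coordinates $N=[0,0,1]$ and $\cS=\cS(U)$, where $U$ is a
scattered $\F_s$-subspace of dimension $r\ge2$ and $m=s^{r-1}$.
\end{enumerate}
In the second case $\cS$ has type $(0,s^{r-1},q-q/s)$.
\end{theorem}

A maximal arc satisfies the hypothesis for every $N\notin\cS$, so the theorem
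contains that of Ball, Blokhuis and Mazzocca. In dual terms, their theorem
concerns sets of lines covering every point of the projective plane $0$ or
$m$ times, and Theorem~\ref{thm:nucleus} answers the same question for the
affine plane. For $s<q$ every dimension $2\le r\le\log_sq$ occurs, as the
subspaces of $\{(x,x^s):x\in\F_q\}$ show. The first family of~\cite{CW21} is
the case $r=2$. Our second result does not assume a nucleus.

\begin{theorem}\label{thm:parameters}
Let $q$ be odd, and suppose that $\PG(2,q)$ contains a generalized KM-arc of
type $(0,m,t)$ satisfying \eqref{eq:open}. Then either
\begin{enumerate}
\item $m<t$, and $m$ divides both $q$ and $t$; or
\item $p=3$, $m=2t$, and $t$ divides $q$.
\end{enumerate}
\end{theorem}

For $p\ge5$, the lists of Csajb\'ok and Weiner are therefore complete whenever
$t\le m$ or $m\nmid\gcd(q,t)$. In particular, the whole range between G\'acs's
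theorem ($t=1$) and the theorem on maximal arcs ($t=m$) is determined.

\begin{corollary}\label{cor:short}
Let $p\ge5$. A generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$ with
$t\le m$ is a point, a conic, a unital, an affine plane $\AG(2,q)$ with at most
one point removed, the complement of a Baer subplane, or the complement of a
point.
\end{corollary}

We do not classify the arcs without a nucleus in the two cases of
Theorem~\ref{thm:parameters}. Both cases contain such arcs: Mason's sets belong
to the second, and Proposition~\ref{prop:example} gives an infinite family in
the first.

The proofs start from the product $\prod(1+ZL^{q-1})$ over the linear forms of
the points of $\cS$, whose low coefficients vanish for reasons of degree. This
is a homogeneous version of the method of~\cite{BBM97,BB98}. We show that the
coefficient of $Z^m$, suitably normalized, is the product of all the forms $L$
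with a $p$th power. Here we use a property of the derivation
$\sum X_i^q\partial_i$ employed by Chen and Huang~\cite{CH26}. Differentiating
then forces a logarithmic derivative to vanish to high order at the external
lines. When there is a nucleus, we combine this with interpolation across the
$t$-secants and with lacunary polynomials in the manner of
R\'edei~\cite{Redei73} and of the work on directions determined by a
function~\cite{BBBSS99,Ball03}. The outcome is that each $t$-secant omits an
affine hyperplane over a subfield.

Section~2 fixes the notation. Section~3 establishes the differential
congruence used in both theorems. Section~4 determines the $t$-secants of an
arc with a nucleus, and Section~5 proves Theorem~\ref{thm:nucleus}. Section~6
proves Theorem~\ref{thm:parameters} and constructs the examples without a
nucleus.

\section{Preliminaries}

This section records the counting identities and polynomial facts that we
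need. From now on $q$ is odd. Let $\cS$ be a generalized KM-arc of type
$(0,m,t)$ with $m\ge2$. If $t=m$, we fix a point $N\notin\cS$, regard it as
the nucleus, and reserve the term \emph{$t$-secant} for the lines through $N$
that meet $\cS$. In all cases the $t$-secants partition $\cS$, and their
number is
\[
 T=1+q(m-1)/t.
\]
Let $\alpha_P$ and $\beta_P$ be the numbers of external lines and of
$t$-secants through a point $P$. Counting $\cS$ along the lines through $P$
gives
\begin{equation}\label{eq:pencil}
 m\alpha_P=q+(t-m)(\beta_P-1)\qquad(P\notin\cS).
\end{equation}
Two $t$-secants meet outside $\cS$, so every $t$-secant $\ell$ satisfies
\begin{equation}\label{eq:secant}
 \sum_{P\in\ell\setminus\cS}(\beta_P-1)=q(m-1)/t.
\end{equation}
By \eqref{eq:pencil}, $d=\gcd(m,t)$ divides $q$. We write
\[
 m=d\mu,\qquad t=d\tau,\qquad q=de.
\]

Let $\mathcal R=\F_q[X_0,X_1,X_2]$. A point $P=[\bv]$ gives a linear form
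$L_P=\bv\cdot X$, and elements of $\mathcal R$ are evaluated at coordinate
vectors of lines. \emph{Restriction to $P$} means reduction modulo $L_P$. The
quotient is a polynomial ring $\F_q[V_1,V_2]$. Each line $\ell$ through $P$ is
the zero of a binary linear form $u_\ell$, and $L_A$ restricts to a nonzero
multiple of $u_\ell$ for every $A\in\ell\setminus\{P\}$.

Write $X^{[j]}=(X_0^j,X_1^j,X_2^j)$, and define
\[
 \Sigma f=f(X+ZX^{[q]}),\qquad \delta=\sum_{i=0}^2X_i^q\partial_i,
 \qquad \partial_i=\frac{\partial}{\partial X_i}.
\]
For a rational function $f$ we expand $\Sigma f$ as a power series in $Z$; its
linear coefficient is $\delta f$. The homomorphism $\Sigma$ commutes with each
$\partial_i$, and hence commutes with $\delta$ modulo $Z^q$. A linear form $L$
over $\F_q$ satisfies $\Sigma L=L(1+ZL^{q-1})$, so $\Sigma$ is compatible with
restriction to $P$. The product of the $u_\ell$ is a scalar multiple of
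$V_1^qV_2-V_1V_2^q$, which $\Sigma$ fixes modulo $Z^q$. Thus
\begin{equation}\label{eq:full}
 \prod_{\ell\ni P}(1+Zu_\ell^{q-1})\equiv1\pmod{Z^q}.
\end{equation}

The following observation appears, in characteristic two, in the proof
of~\cite[Lemma~4.4]{CH26}.

\begin{lemma}\label{lem:delta}
If $f\in\mathcal R$ has degree less than $q$ and $\delta f=0$, then
$\partial_if=0$ for all $i$.
\end{lemma}
\begin{proof}
Every monomial of $X_i^q\partial_if$ has $X_i$-degree at least $q$, and no
monomial of the other two summands does. Hence each summand vanishes.
\end{proof}

We also use a standard expansion for polynomials with multiple zeros;
compare Bruen~\cite{Bruen92}.

\begin{lemma}\label{lem:bruen}
Let $f\in\F_q[x_1,x_2]$ have degree at most $wq+c$, where $c<q$, and
multiplicity at least $w$ at every point of $\F_q^2$. Then
\[
 f=\sum_{i=0}^wA_i\,(x_1^q-x_1)^{w-i}(x_2^q-x_2)^i,\qquad\deg A_i\le c.
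\]
\end{lemma}
\begin{proof}
Repeated division gives $f=\sum A_{ij}(x_1^q-x_1)^i(x_2^q-x_2)^j$, where
$A_{ij}$ has degree less than $q$ in each variable and
$\deg A_{ij}+q(i+j)\le\deg f$. Thus $i+j\le w$ in every nonzero term. The
polynomials $x_1^q-x_1$ and $x_2^q-x_2$ are local parameters at each point of
$\F_q^2$. If the least value of $i+j$ among the nonzero terms were below $w$,
the corresponding $A_{ij}$ would vanish on $\F_q^2$, which is impossible.
\end{proof}

Write $k\preceq n$ if each base-$p$ digit of $k$ is at most the corresponding
digit of $n$. By Lucas's theorem this is equivalent to $p\nmid\binom nk$. More
generally, if $\gamma$ is a $p$-adic integer and $r$ is a power of $p$, then
$\binom\gamma r$ is congruent modulo $p$ to the digit of $\gamma$ at $r$. The
Hasse derivatives on $\F_q[z]$ are given by $(z^n)^{(k)}=\binom nkz^{n-k}$.

\section{A differential congruence and critical points}

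In this section we bound the number of external lines through a point, unless
the point satisfies a restrictive algebraic condition. Assume \eqref{eq:open},
and assume that one of the following holds:
\begin{enumerate}
\item[(A)] $m\nmid t$, so that $\mu\ge2$;
\item[(B)] $m\mid t$, so that $\mu=1$, and $\cS$ has a nucleus $N$.
\end{enumerate}
A generalized KM-arc without external lines has
$m\in\{1,\sqrt q+1,q,q+1\}$ by~\cite[Theorem~2.6]{CW21}. Hence $\cS$ has an
external line. Define
\[
 J=\prod_{A\in\cS}L_A,\qquad
 \chi=\frac{\Sigma J}{J}=\prod_{A\in\cS}(1+ZL_A^{q-1}).
\]
The coefficient of $Z^j$ in $\chi$ is a form of degree $j(q-1)$, which is less
than $\deg J$ when $j<m$. If $A\in\cS$ lies on the $t$-secant $\ell$, then
\eqref{eq:full} gives
\begin{equation}\label{eq:local}
 \chi\equiv(1+Zu_\ell^{q-1})^{t-m}
 =(1+Z^du_\ell^{d(q-1)})^{\tau-\mu}\pmod{L_A,\,Z^q}.
\end{equation}
At an external line, $\chi$ takes the value
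$(1+Z)^{|\cS|}\equiv(1+Z^d)^\tau\pmod{Z^q}$.

In case (A) we have $p\nmid\tau-\mu$. Otherwise \eqref{eq:local} would make the
coefficient of $Z^d$ in $\chi$ divisible by $J$, and therefore zero.
Evaluation at an external line would give $p\mid\tau$, and then $p\mid\mu$,
although $\gcd(\mu,\tau)=1$. We may thus define an integer $\nu$, a $p$-adic
integer $\gamma$ and a series $\Gamma\in1+Z\mathcal R[[Z]]$ by
\[
 \begin{array}{llll}
 \nu=\tau-\mu,&\gamma=\tau/\nu,&\Gamma=\chi^{1/\nu}&\text{in case (A)},\\[2pt]
 \nu=1,&\gamma=1,&\Gamma=\chi\,(1+ZL_N^{q-1})^{m-t}&\text{in case (B)}.
 \end{array}
\]
In both cases $\chi/\Gamma^\nu$ is a $p$th power, and the coefficient of $Z^j$
in $\Gamma$ is a form of degree $j(q-1)$. Call an external line
\emph{admissible} if we are in case (A) or the line does not contain $N$. At an
admissible line, $\Gamma$ takes the value $(1+Z^d)^\gamma$ modulo $Z^q$.

\begin{lemma}\label{lem:gamma}
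There are $\Psi,\rho\in\mathcal R$, with $\Psi=0$ in case {\rm(B)}, such that
\[
 \Gamma\equiv1+\Psi Z^d+J\rho Z^m\pmod{Z^{m+1}},\qquad
 \partial_0\rho=\partial_1\rho=\partial_2\rho=0.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:local}, modulo $(L_A,Z^q)$ the series $\Gamma$ is
$1+Z^du_\ell^{d(q-1)}$ in case (A) and $1$ in case (B). Since $m<q$, the
coefficients of $Z,\ldots,Z^m$ are divisible by $J$, with the possible
exception of that of $Z^d$ in case (A). Comparing degrees proves the
congruence, where $\rho$ is zero or has degree $m(q-1)-|\cS|=q-m-t$.

As $d>1$, the linear coefficient of $\chi$ vanishes, that is, $\delta J=0$.
Hence $\delta\Sigma J\equiv0\pmod{Z^q}$, and
$\nu\,\delta\Gamma/\Gamma=\delta\chi/\chi\equiv0\pmod{Z^q}$. The coefficient of
$Z^m$ gives $\delta\rho=0$, and Lemma~\ref{lem:delta} applies.
\end{proof}

Call a point $P\notin\cS$ \emph{critical} if $L_P$ divides $\partial_iJ$ for
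all $i$. Below, $\partial$ denotes an $\F_q$-linear combination of the
$\partial_i$. For $P\notin\cS$, the restriction of
$\partial J/J=\sum_A\partial L_A/L_A$ to $P$ has the form
\begin{equation}\label{eq:fractions}
 \sum_\ell\frac{c_\ell}{u_\ell},\qquad c_\ell\in\F_q,
\end{equation}
where $\ell$ runs over the lines through $P$ that meet $\cS$.

\begin{lemma}\label{lem:critical}
Let $\ell$ be an $i$-secant with $i>0$, and let $P\in\ell$ be critical. For any
affine coordinate $z$ on $\ell$ in which $P$ is finite,
\[
 \sum_{A\in\cS\cap\ell,\ z_A\ne\infty}\frac1{z_A-z_P}=0.
\]
Consequently, $\ell$ contains at most $i-2$ critical points.
\end{lemma}
\begin{proof}
Scale the forms so that $L_A=L_P+(z_A-z_P)L_\infty$, and choose $\partial$ with
$\partial L_P=1$ and $\partial L_\infty=0$. With $u_\ell=L_\infty$, the
displayed sum is the coefficient $c_\ell$ in \eqref{eq:fractions}. It vanishes
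because the functions $1/u_\ell$ are linearly independent. For the last
assertion, place a point of $\cS$ at infinity. The critical points are then
zeros of the derivative of a squarefree polynomial of degree $i-1\ge1$.
\end{proof}

At a point that is not critical, Lemma~\ref{lem:gamma} restricts the orders of
the zeros of \eqref{eq:fractions}.

\begin{lemma}\label{lem:order}
Suppose that $P\notin\cS$ is not critical and that all external lines through
$P$ are admissible. One can attach to each of these lines a positive integer
$i$, so that the sum of these integers is at most $e$ and, modulo $p$,
\begin{equation}\label{eq:indicial}
 \binom{\gamma-i}{j}\equiv\binom\gamma j\quad(2\le j<\mu),\qquad
 \binom{\gamma-i}{\mu}\equiv(\nu+1)\binom\gamma\mu.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\partial$ so that $\eta=\partial J/J$ has nonzero restriction to $P$.
We have $\Sigma\eta-\eta=\partial\chi/\chi=\nu\,\partial\Gamma/\Gamma$.
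Since $\partial\rho=0$, it follows that
\begin{equation}\label{eq:linearized}
 \Gamma\,(\Sigma\eta-\eta)\equiv
 \nu(\partial\Psi)Z^d+\nu\eta J\rho Z^m\pmod{Z^{m+1}}.
\end{equation}
Now restrict to $P$. Let $\ell$ be an external line through $P$, and let
$k-1\ge0$ be the order of $\eta$ at $\ell$. The numerator of
\eqref{eq:fractions} has degree $q-\alpha_P$, so the sum of the integers $k$ is
at most $q$.

Take coordinates with $V_2=u_\ell$. As $\eta$ is homogeneous of degree $-1$,
it equals $V_1^{-k}V_2^{k-1}g(V_2/V_1)$, where $g$ is regular and nonzero at
$0$. At $(V_1,V_2)=(1,0)$, the quotients $\Sigma V_1/V_1$ and $\Sigma V_2/V_2$
take the values $1+Z$ and $1$. Therefore the coefficients of $\Sigma\eta/\eta$
are regular there, and its value is $(1+Z)^{-k}$. The value of $J\rho$ is the
coefficient $\binom\gamma\mu$ of $Z^m$ in $(1+Z^d)^\gamma$. Dividing
\eqref{eq:linearized} by $\eta$ and evaluating gives
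\[
 (1+Z^d)^\gamma\bigl((1+Z)^{-k}-1\bigr)\equiv
 cZ^d+\nu\binom\gamma\mu Z^m\pmod{Z^{m+1}}
\]
for some constant $c$, which is zero in case (B). The lowest exponent on the
left is the largest power of $p$ dividing $k$. Hence $k=di$ for an integer $i$,
and comparison of coefficients gives \eqref{eq:indicial}.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $P$ be as in Lemma~\ref{lem:order}.
\begin{enumerate}
\item If $\mu$ is a power of $p$, including $\mu=1$, then
$(p-1)m\alpha_P\le q$.
\item If $m=2t$, then $(p-2)\alpha_P\le e$.
\end{enumerate}
Moreover, independently of $P$, if $\mu\ge3$ is not a power of $p$, then $t>m$.
\end{proposition}
\begin{proof}
If $\mu=1$, then \eqref{eq:indicial} reads $1-i\equiv2$, so $i\ge p-1$. If
$m=2t$, then $\gamma=\nu=-1$ and it reads $(i+1)(i+2)\equiv0$, so $i\ge p-2$.

Let $\mu\ge3$, and let $r$ be the least power of $p$ with $r\ge\mu$. Evaluating
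Lemma~\ref{lem:gamma} at an external line gives $\binom\gamma j\equiv0$ for
$2\le j<\mu$. Taking $j=2$ and $j=p,p^2,\ldots,r/p$, we find
$\gamma\equiv0$ or $1\pmod r$. Note that $\gamma=\tau/\nu=1+\mu/\nu$. If $\mu$
is not a power of $p$, then $r\nmid\mu$, so $r\mid\tau$ and $\tau>\mu$.

If $\mu=r$, the same reasoning applied to \eqref{eq:indicial} gives
$\gamma-i\equiv0$ or $1\pmod\mu$. Modulo $p$, the digit of $\gamma$ at $\mu$
is $1/\nu$, and that of $\gamma-i$ is $1+1/\nu$. Hence $i\equiv1-\mu$ or
$-\mu\pmod{p\mu}$, and so $i\ge(p-1)\mu$. In each case, summing over the
external lines through $P$ completes the proof.
\end{proof}

\section{Algebraic properties of the $t$-secants}

Throughout this section we assume \eqref{eq:open} and (B), and we determine
the intersection of $\cS$ with each $t$-secant. Here $d=m$ and $e=q/m$. Since
$t\ge m$, we have $T\le q$, so some line through $N$ is external. Take it as
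the line at infinity, with $N=[0,0,1]$ and affine points $[1,c,z]$. The
$t$-secants are the lines $c=c_j$ for $1\le j\le T$. Define
\[
 \cY_j=\{z\in\F_q:[1,c_j,z]\notin\cS\},\qquad
 \Phi_j(z)=\prod_{y\in\cY_j}(z-y),
\]
and put
\[
 \Delta=q-t=\deg\Phi_j,\qquad w=T-m,\qquad\theta=(m-1)/t.
\]
Then $m\mid\Delta$, and
\begin{equation}\label{eq:theta}
 T=\theta q+1,\qquad w=\theta\Delta,\qquad T\Delta=wq+\Delta.
\end{equation}

\begin{lemma}\label{lem:second}
We have $\Delta<q/2$, $w<m$ and $\Phi_j''=0$ for all $j$. In particular,
$t\ne m$.
\end{lemma}
\begin{proof}
Let $y\in\cY_j$ and $P=[1,c_j,y]$. The external lines through $P$ are
admissible, and $\alpha_P=q/m$ by \eqref{eq:pencil}. Since $p>2$,
Proposition~\ref{prop:bound} shows that $P$ is critical. By
Lemma~\ref{lem:critical}, $\Delta\le t-2$. Hence $\Delta<q/2$ and
$w=(m-1)\Delta/t<m$, and $t>q/2>m$.

The sum of $1/(z-y)$ over all $z\in\F_q\setminus\{y\}$ is zero. By
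Lemma~\ref{lem:critical}, so is the sum over $\cY_j\setminus\{y\}$. This says
that $\Phi_j''(y)=0$. Thus $\Phi_j''$ has $\Delta$ zeros and vanishes
identically.
\end{proof}

The polynomials belonging to different $t$-secants are linked by
interpolation in degree $w$.

\begin{lemma}\label{lem:interpolation}
For all $k\preceq n$ there is a polynomial $f_{n,k}\in\F_q[c]$ of degree at
most $w$ such that
\[
 f_{n,k}(c_j)=c_j^kf_{n,0}(c_j)\qquad(1\le j\le T),
\]
and $f_{n,0}(c_j)\ne0$ if and only if $z^n$ occurs in $\Phi_j$.
\end{lemma}
\begin{proof}
Let $Q(x_1,x_2)=\prod_j\Phi_j(c_jx_1+x_2)$. It has degree $wq+\Delta$. Its
multiplicity at $(a,b)\in\F_q^2$ is $T$ minus the number of points of $\cS$ on
the line $z=ac+b$, and so is at least $w$. With $A_i$ as in
Lemma~\ref{lem:bruen}, set $F(x_1,x_2,c)=\sum_iA_i(x_1,x_2)(-c)^i$. For
$y\in\F_q$, the substitution $x_2=y-c_jx_1$ gives
\[
 \Phi_j(y)\prod_{l\ne j}\Phi_l\bigl((c_l-c_j)x_1+y\bigr)
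 =(x_1^q-x_1)^wF(x_1,y-c_jx_1,c_j).
\]
The product over $l$ has degree $(T-1)\Delta=wq$ and leading coefficient
$\lambda_j=\prod_{l\ne j}(c_l-c_j)^\Delta\ne0$. Therefore
$F(x_1,y-c_jx_1,c_j)=\lambda_j\Phi_j(y)$. Both sides have degree less than $q$
in $y$, so
\[
 F(x_1,x_2,c_j)=\lambda_j\Phi_j(c_jx_1+x_2).
\]
Take $f_{n,k}$ to be the coefficient of $x_1^kx_2^{n-k}$ in $F$, divided by
$\binom nk$.
\end{proof}

Since $2w<T$, these interpolation conditions limit the exponents that can
occur. The degree of a rational function in $c$ means its number of poles on
the projective line, counted with multiplicity over $\overline{\F}_q$.

\begin{lemma}\label{lem:digits}
Suppose that $z^n$ occurs in some $\Phi_j$.
\begin{enumerate}
\item The remainder of $n$ on division by $m$ is at most $w$.
\item If $m\preceq n$, then $n=m$. If $z^m$ occurs in every $\Phi_j$, there is a
rational function $R_0$ of degree exactly $w$ with $R_0(c_j)=c_j^m$ for all
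$j$.
\item If $z^n$ occurs in every $\Phi_j$ and $r\preceq n$ is a power of $p$,
there is a rational function $R$ with $R(c_j)=c_j^r$ for all $j$ and
$\deg R\le w-\theta(n-r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f_k=f_{n,k}$, so that $f_0\ne0$.

(1) Let $k$ be the remainder. Then $c^kf_0-f_k$ has $T$ zeros and degree less
than $m+w=T$. Hence $f_k=c^kf_0$ and $k\le w$.

(2) Let $\Pi=\prod_j(c-c_j)$, and let $\pi$ be the quotient of $\Pi$ on
division by $c^m$; it has degree $w$. For $k\preceq n-m$, the polynomial
$c^mf_k-f_{k+m}$ is a scalar multiple of $\Pi$. As $\deg f_{k+m}<m$, it follows
that $f_k$ is the same scalar multiple of $\pi$. If $n\ne m$, choose a power
$r\preceq n-m$ of $p$. Then $f_r$ is a scalar multiple of $f_0$, so $c_j^r$
takes a single value on the at least $T-w=m$ indices with $f_0(c_j)\ne0$. This
is impossible.

For $n=m$, a common zero of $f_0$ and $f_m$ is a zero of $\Pi$. If $z^m$ occurs
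in every $\Phi_j$, there is no such zero, and $R_0=f_m/f_0$ has degree $w$.

(3) Write $n=\sum_vn_vv$ in base $p$, with $v$ running over the powers of $p$.
For $n_v>0$ put $G_v=f_v/f_0$, so that $G_v(c_j)=c_j^v$ for all $j$. Since
$v<q$, the function $G_v^{q/v}-c$ is nonzero. It has $T$ zeros and degree at
most $(q/v)\deg G_v+1$, so \eqref{eq:theta} gives $\deg G_v\ge\theta v$.

Whenever $k,l,k+l\preceq n$, the polynomial $f_kf_l-f_0f_{k+l}$ has $T>2w$
zeros and is zero. Consequently $f_k=f_0\prod_vG_v^{k_v}$ for every
$k=\sum_vk_vv\preceq n$. Regard the $f_k$ as binary forms of degree $w$. At a
given point of the projective line, take $k_v=n_v$ if $G_v$ has a pole there
and $k_v=0$ otherwise. This shows that the order of $f_0$ at the point is at
least the sum of the pole orders of the $G_v^{n_v}$. Summing over all points
gives $\sum_vn_v\deg G_v\le w$. Hence $R=G_r$ has the required degree.
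\end{proof}

The next lemma transfers the information about the digit at $m$ to the units
digit.

\begin{lemma}\label{lem:shift}
For each $j$, the derivative $\Phi_j'$ is a nonzero constant, the monomial
$z^m$ occurs in $\Phi_j$, and $\Phi_j^m$ is congruent to a nonzero scalar
multiple of $\Phi_j$ modulo $z^q-z$.
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_j$. Each exponent of $\Phi$ has the form $n=n'+mn''$ with
$0\le n'\le w$ and $n''\le\Delta/m$, and $z^{ne}\equiv z^{n'e+n''}$ modulo
$z^q-z$. Thus $\Phi^e$ is congruent to a polynomial $\Theta$ with
\[
 \deg\Theta\le we+\Delta/m=T\Delta/m<2\Delta.
\]
The exponent $n'e+n''$ is prime to $p$ exactly when $m\preceq n$, which forces
$n=m$ by Lemma~\ref{lem:digits}. Hence $\Theta'$ is a constant, and it is
nonzero exactly when $z^m$ occurs in $\Phi$. The zeros of $\Theta$ in $\F_q$
are those of $\Phi$, so $\Theta$ is a nonzero multiple of $\Phi$.

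Put $W=\Phi\Theta'-\Phi'\Theta$. By Lemma~\ref{lem:second}, $W'=0$, so $W$ is a
$p$th power. It is divisible by the squarefree polynomial $\Phi$, and therefore
by $\Phi^p$. Since $\deg W<3\Delta\le p\Delta$, we have $W=0$. The identity
$\Theta'=\Phi'\cdot(\Theta/\Phi)$ now shows that $\Phi'$, $\Theta/\Phi$ and
$\Theta'$ are nonzero constants. Raising $\Phi^e\equiv\Theta$ to the $m$th
power gives the last assertion.
\end{proof}

We are now in a position to prove that the sets $\cY_j$ are affine subspaces.

\begin{proposition}\label{prop:hyperplane}
The number $s=q/\Delta$ is the order of a subfield of $\F_q$, and each $\cY_j$
is a coset of an $\F_s$-hyperplane of $\F_q$.
\end{proposition}
\begin{proof}
Fix $j$ and write $\Phi$ for the scalar multiple of $\Phi_j$ with derivative
$1$. Then $\Phi=z+A^\sigma$, where $\sigma\ge p$ is a power of $p$ and
$A'\ne0$. Since $(z^{q/\sigma}+A)^\sigma=\Phi+z^q-z$, there is a nonzero
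polynomial $\kappa$ with
\begin{equation}\label{eq:kappa}
 \kappa\Phi=z^{q/\sigma}+A,\qquad
 \varepsilon:=\deg\kappa=q/\sigma-\Delta.
\end{equation}
Our aim is to show that $\varepsilon=0$.

For $0\le n<q-1$, let $n^*$ be the remainder of $mn$ modulo $q-1$; its
base-$p$ digits are a cyclic shift of those of $n$. By Lemma~\ref{lem:shift},
$\Phi^m\equiv\lambda\Phi\pmod{z^q-z}$ for some $\lambda\ne0$. Hence the set of
exponents of $\Phi$ is stable under $n\mapsto n^*$, and Lucas's theorem gives
\begin{equation}\label{eq:rotate}
 \bigl(\Phi^{(r)}\bigr)^m\equiv\lambda\Phi^{(r^*)}\pmod{z^q-z}
\end{equation}
for every power $r<q$ of $p$.

\smallskip\noindent
\textbf{Step 1: $\sigma$ and $\varepsilon$ do not depend on $j$.}
As $A'\ne0$, some exponent of $\Phi$ has a nonzero digit at $\sigma$, so some
exponent $n$ satisfies $\sigma^*\preceq n$. By Lemma~\ref{lem:shift}, the
function $R_0$ of Lemma~\ref{lem:digits} exists; write $R_0=g/h$ in lowest
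terms. The polynomial $f_{n,\sigma^*}h^\sigma-f_{n,0}g^\sigma$ vanishes at
$c_1,\ldots,c_T$. It is nonzero, because $R_0^\sigma$ has degree
$\sigma w>w$. Hence $T\le(\sigma+1)w$. With \eqref{eq:theta} and
\eqref{eq:kappa} this gives
\[
 \sigma\Delta\le q<(\sigma+1)\Delta.
\]
Thus $\sigma=\lfloor q/\Delta\rfloor$ and $\varepsilon<\Delta$.

\smallskip\noindent
\textbf{Step 2: the Hasse derivatives of $\Phi$.}
Suppose that $\varepsilon>0$. Let $r\le\varepsilon$ be the largest power of $p$
such that $\kappa\in\F_q[z^r]$ for every $j$. From \eqref{eq:kappa} we obtain
\[
 A^{(u)}=\kappa\Phi^{(u)}\quad(1\le u<r),\qquad
 A^{(r)}=\kappa\Phi^{(r)}+\kappa^{(r)}\Phi.
\]
For $u>1$, the derivative $\Phi^{(u)}$ is $(A^{(u/\sigma)})^\sigma$ if
$\sigma\mid u$, and is zero otherwise. By induction, for $1\le u\le r$ we have
$\Phi^{(u)}=0$ unless $u$ is a power $\sigma^i$, in which case
\[
 \Phi^{(\sigma^i)}=\kappa^{\sigma+\cdots+\sigma^i},\qquad
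 \deg\Phi^{(\sigma^i)}=n_i:=(\sigma+\cdots+\sigma^i)\varepsilon.
\]
Here $n_0=0$. For some $j$ we have $\kappa^{(r)}\ne0$. Since $\deg A<\Delta$,
this forces $\deg(\kappa\Phi^{(r)})\ge\Delta$. Therefore $r=\sigma^l$ and
\begin{equation}\label{eq:last}
 n_l+\varepsilon\ge\Delta,
\end{equation}
where $l\ge1$ because $\varepsilon<\Delta$.

\smallskip\noindent
\textbf{Step 3: comparison of degrees.}
Let $1\le i\le l$, and let $j$ be arbitrary. On $\F_q\setminus\cY_j$ we have
$\kappa^\sigma=\Phi^{1-\sigma}$, and hence
$\Phi^{(\sigma^i)}=\Phi^{1-\sigma^i}$. By \eqref{eq:rotate}, the polynomials
$\Phi^{((\sigma^i)^*)}$ and $\lambda^{-\sigma^i}\Phi^{(\sigma^i)}$ agree at
these $t>\Delta$ points, so they are equal. Consequently the exponent
$n_i+(\sigma^i)^*$ occurs in every $\Phi_j$ and has a nonzero digit at
$(\sigma^i)^*$. Lemma~\ref{lem:digits} provides a rational function $R_i$ with
\[
 R_i(c_j)=c_j^{m\sigma^i}\quad(1\le j\le T),\qquad
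 \deg R_i\le\theta(\Delta-n_i).
\]
The function $R_0$ has the same properties for $i=0$.

We claim that $\deg R_i\ge\theta\sigma^i\varepsilon$ for $0\le i\le l$. For
$i=0$ this follows from $\deg R_0=\theta\Delta$. If $R_{i+1}=R_i^\sigma$, the
claim passes from $i$ to $i+1$. Otherwise $R_{i+1}-R_i^\sigma$ is nonzero and
has $T$ zeros, so
\[
 \deg R_{i+1}\ge T-\sigma\deg R_i
 >\theta(q-\sigma\Delta+\sigma n_i)=\theta n_{i+1}
 \ge\theta\sigma^{i+1}\varepsilon.
\]
This proves the claim. The two bounds on $\deg R_l$ give
$\Delta\ge n_l+\sigma^l\varepsilon>n_l+\varepsilon$, contrary to
\eqref{eq:last}.

\smallskip
Thus $\kappa$ is constant and $\sigma=q/\Delta=s$. Comparing coefficients in
$\kappa^s\Phi^s=\Phi+z^q-z$ shows that the positive exponents of $\Phi$ are
exactly the powers $1,s,s^2,\ldots$ below $q$. As $\deg\Phi=q/s$, the number
$q$ is a power of $s$. Hence $\Phi-\Phi(0)$ is $\F_s$-linear on $\F_q$, and the
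$q/s$ zeros of $\Phi$ form a coset of a hyperplane.
\end{proof}

\section{Proof of the classification theorem}

It remains to assemble the hyperplanes of Proposition~\ref{prop:hyperplane}
into a single subspace. The count used for this is the projective case of the
classification of one-weight codes~\cite{Bon84}.

\begin{proof}[Proof of Theorem~\ref{thm:nucleus}]
A union of $m$ lines through $N$, with $N$ removed, has the stated property.
For $\cS(U)$, a line not through $N$ has an equation $z=\ba\cdot\bu$. Since $U$
is scattered, its points in $\cS(U)$ correspond to the one-dimensional
$\F_s$-subspaces of $U$ on which $\bu\mapsto\Tr(\ba\cdot\bu)$ is nonzero. There
are $0$ or $s^{r-1}$ of these. Each line through $N$ that meets $\cS(U)$ does
so in $q-q/s$ points.

Conversely, let $\cS$ have the stated property. For $A\in\cS$ we have
$|\cS|=q(m-1)+|NA\cap\cS|$. Thus $\cS$ is a generalized KM-arc of some type
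$(0,m,t)$ with nucleus $N$. If $t=q$, the first alternative holds. Suppose that
$t<q$. Then some point $P\notin\cS$ has $\beta_P=1$, and \eqref{eq:pencil}
gives $m\mid q$ and an external line not through $N$. We take this line to be
$z=0$.

If $T=q+1$, then $t=m-1$ and $\cS\cup\{N\}$ has type $(0,m,m)$. By
Lemma~\ref{lem:second} this forces $m=q$. Then $\cS\cup\{N\}$ is the complement
of the line $z=0$, so $\cS=\cS(\F_q^2)$ with $s=q$.

If $T\le q$, some point has $\beta_P=0$, and \eqref{eq:pencil} gives $m\mid t$.
Hence Section~4 applies. Each $\cY_j$ contains $0$, so by
Proposition~\ref{prop:hyperplane} it is $\{z:\Tr(b_jz)=0\}$ for some
$b_j\in\F_q^*$. With $\bu_j=b_j(1,c_j)$ we obtain
\[
 \cS=\{[\bu_j,z]:1\le j\le T,\ \Tr(z)\ne0\}.
\]
Let $U$ be the $\F_s$-span of the $\bu_j$, and let $r\ge2$ be its dimension.
Every linear functional on $U$ has the form $\Tr(\ba\cdot\bu)$, so each nonzero
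one is nonzero on exactly $m$ of the $\bu_j$. For $0\ne\bu\in U$, let $k(\bu)$
be the number of indices with $\bu_j\in\F_s\bu$. Summing over the functionals
that vanish at $\bu$ gives
\[
 m(s^{r-1}-1)=\bigl(T-k(\bu)\bigr)(s^{r-1}-s^{r-2}).
\]
Hence $k(\bu)$ is constant, and $k(\bu_1)=1$. Therefore $U$ is the union of the
subspaces $\F_s\bu_j$. It is scattered, since the $\bu_j$ are pairwise
independent over $\F_q$, and $\cS=\cS(U)$.
\end{proof}

\section{Parameter bounds without a nucleus}

We now turn to Theorem~\ref{thm:parameters}. In the first two lemmas we assume
\eqref{eq:open} and (A), so that all external lines are admissible and
\eqref{eq:pencil} becomes
\begin{equation}\label{eq:reduced}
 \mu\alpha_P=e+(\tau-\mu)(\beta_P-1)\qquad(P\notin\cS).
\end{equation}

\begin{lemma}\label{lem:notpower}
The integer $\mu$ is not a power of $p$.
\end{lemma}
\begin{proof}
Suppose that it is. Then $m\le q/3$ and $\mu\mid e$, so \eqref{eq:reduced}
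gives $\beta_P=1+\mu h_P$ with an integer $h_P\ge0$. The $t$-secants therefore
cover the plane, whence $T\ge q+1$ and $t<m$. With $g=q/m$ we have
\[
 \alpha_P=g-(\mu-\tau)h_P,\qquad
 \sum_{P\in\ell\setminus\cS}h_P=\frac{q(m-1)}{\tau m}<\frac q\tau
\]
for each $t$-secant $\ell$. By Lemma~\ref{lem:critical}, more than $q-2t$
points of $\ell\setminus\cS$ are not critical. At each of them
$\alpha_P\le g/2$ by Proposition~\ref{prop:bound}, so $h_P\ge1$. Thus
$q-2t<q/\tau$. This is false for $\tau\ge3$, since $t<q/3$, and for $\tau=2$,
since then $t=2m/\mu\le2q/9$.

Hence $\tau=1$ and $t\le q/9$. As $2(q-2t)>q$, some point that is not critical
has $h_P=1$. At this point $0\le g-(\mu-1)\le g/2$. Both $g$ and $\mu$ are
powers of the odd prime $p$, so $g=\mu$. Now $\alpha_P\ge0$ implies $h_P\le1$
for all $P\notin\cS$. Consequently
$\beta_P(\beta_P-1)=(\mu+1)(\beta_P-1)$ at every point of the plane. Summation
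gives
\[
 T(T-1)=(\mu+1)\bigl((T-1)(q+1)-q^2\bigr).
\]
Since $m-1$ divides $T-1=e(m-1)$ and is prime to $p$, it divides $\mu+1$. This
contradicts $m=d\mu\ge3\mu$.
\end{proof}

\begin{lemma}\label{lem:long}
If $t>m$, then $m=2d$, $t=q-2d$ and $e\ge5$, and $\beta_P$ is even for all
$P\notin\cS$.
\end{lemma}
\begin{proof}
Here $T\le q$, so some point has $\beta_P=0$. By \eqref{eq:reduced}, $\mu$
divides $e-\tau$, and then $\mu$ divides $\beta_P$ for all $P\notin\cS$. Now
\eqref{eq:secant} gives $(\mu-1)(q+1-t)t\le q(m-1)$, so
\[
 (\mu-1)\tau(e-\tau)<\mu e.
\]
Both $\tau$ and $e-\tau$ are at least $\mu$, and one of them is at least $e/2$.
Hence $\mu=2$ and $(\tau-2)(e-\tau-2)<4$. As $\tau\ge3$ is odd and $e-\tau$ is
even, either $e-\tau=2$ or $(\tau,e)=(3,7)$. In the latter case $d$ is a power
of $7$, and $T-1=7(2d-1)/3$ is not an integer.
\end{proof}

To exclude the parameters of Lemma~\ref{lem:long}, we represent the
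intersection points of the $t$-secants by a family of conics. Let
$\omega=X\times X^{[q]}$ be the vector product. For $P=[\bv]$, the restriction
of $\omega$ to $P$ is $D_P\bv$, where $D_P$ is a nonzero scalar multiple of
$\prod_{\ell\ni P}u_\ell$.

\begin{lemma}\label{lem:conics}
Let $w\ge1$ with $2d+2w\le q$, and let $Q$ be a product of $w(q+1)+2d$ linear
forms over $\F_q$. Suppose that the multiplicity of $Q$ at every line of
$\PG(2,q)$ is at least $w$ and is congruent to $w$ modulo $d$. Then there is a
symmetric $3\times3$ matrix $M(Y)$ of forms of degree $w$ in $Y=(Y_0,Y_1,Y_2)$
such that
\[
 Q=(X^{[d]})^{\mathsf T}M(\omega)\,X^{[d]}.
\]
\end{lemma}
\begin{proof}
Applying Lemma~\ref{lem:bruen} to $Q(1,x_1,x_2)$ and homogenizing, we obtain
$X_0^jQ=F(X;\omega)$ with $j=w$ and $F(X;Y)$ of bidegree $(2d+j,w)$. We first
lower $j$ to $0$. Let $j\ge1$, and let $0\ne\phi\in\F_q^3$ have $\phi_0=0$. At
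$X=\phi+\xi$, the part of $F(X;\omega)$ of degree $w$ in $\xi$ is
$F(\phi;\xi\times\phi)$. It is zero, since $X_0^jQ$ has multiplicity greater
than $w$ at $\phi$. Thus the coefficients of
\[
 F(0,X_1,X_2;\,y,\,y'X_2,\,-y'X_1),
\]
as a polynomial in $y$ and $y'$, are binary forms with $q+1$ projective zeros.
Their degrees are at most $2d+j+w\le q$, so they vanish. Hence $F$ lies in the
prime ideal $(X_0,X\cdot Y)$. Since $X\cdot\omega=0$, we can cancel one factor
$X_0$.

We may therefore write $Q=F(X;\omega)$ with $F$ of bidegree $(2d,w)$. The
restriction of $Q$ to $P=[\bv]$ is $D_P^wF(X;\bv)$. By the hypothesis on
multiplicities, the restriction of $F(X;\bv)$ to $P$ is a $d$th power, possibly
zero. Consider
\[
 F(-X_1Y_1-X_2Y_2,\,X_1Y_0,\,X_2Y_0;\,Y)\equiv Y_0^{2d}F\pmod{X\cdot Y}.
\]
On the left, the coefficient of each monomial in $X_1,X_2$ that is not a $d$th
power vanishes at all $Y\in\F_q^3$. It is a form of degree $2d+w\le q$, and so
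is zero. Thus $Y_0^jF\equiv G(X^{[d]};Y)\pmod{X\cdot Y}$ with $j=2d$ and $G$ of
bidegree $(2,w+j)$.

If $j\ge1$, this congruence shows that $G(X;Y)$ vanishes on the variety
$Y_0=X\cdot Y^{[d]}=0$ over $\overline{\F}_q$. The ideal $(Y_0,X\cdot Y^{[d]})$
is prime, so $G=Y_0G_1+(X\cdot Y^{[d]})G_2$. Substituting $X^{[d]}$ for $X$
and cancelling $Y_0$ modulo the irreducible polynomial $X\cdot Y$ lowers $j$ by
one. When $j=0$, we take $M$ to be the matrix of the quadratic form $G$.
\end{proof}

\begin{lemma}\label{lem:exclude}
Under \eqref{eq:open} and {\rm(A)} we have $t<m$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:long} applies. As $T-1=e(2d-1)/(e-2)$, the number
$w=(2d-1)/(e-2)$ is an integer, and
\[
 T=2d+2w\le q,\qquad 3w<2d.
\]
Let $Q=\prod_{P\notin\cS}L_P^{\beta_P/2}$. The sum of $\beta_P$ over all points
of a line is $T+q$ for a $t$-secant and $T$ for any other line. Hence $Q$ has
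multiplicity $w$ at an $m$-secant, $w+d$ at an external line, and $w+2d$ at a
$t$-secant. Summing over the lines through a point of $\cS$ gives
$\deg Q=w(q+1)+2d$. Let $M$ be the matrix of Lemma~\ref{lem:conics}.

For $P=[\bv]$, consider the quadratic form $M(\bv)$ on the two-dimensional
space $(\bv^{[d]})^\perp$. Its value at $X^{[d]}$ is the restriction of $Q$ to
$P$ divided by $D_P^w$. It is therefore zero if $\beta_P\ge2$, and has rank one
if $P\in\cS$. If $\beta_P=0$, then $\alpha_P=2$ by \eqref{eq:reduced}, and the
form has rank two.

In particular $\det M(\bv)=0$ whenever $\beta_P\ge2$. Each $t$-secant contains
$2d+1>3w$ such points, so $\det M$ vanishes on $T>3w$ lines. Hence $\det M=0$
identically. The symmetric matrix $\adj M$ then has rank at most one, and
unique factorization gives $\adj M=g\,\mathbf h\mathbf h^{\mathsf T}$ for a
polynomial $g$ and a polynomial vector $\mathbf h$. Put
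\[
 H(Y)=(Y^{[d]})^{\mathsf T}(\adj M)\,Y^{[d]}=g\,(\mathbf h\cdot Y^{[d]})^2.
\]
This form has degree $2d+2w=T$, and $H(\bv)=0$ exactly when the restricted
quadratic form is degenerate. Thus $H$ is nonzero, and it vanishes at all
$q+1>T$ points of each $t$-secant. It must be a scalar multiple of the product
of their $T$ distinct equations. This contradicts the presence of the
nonconstant square factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parameters}]
If $m\mid t$, then $m=d$ divides $q$. Moreover $t\ne m$ by
Lemma~\ref{lem:second}, since an arc with $t=m$ satisfies (B). This is the
first alternative.

Suppose that $m\nmid t$. By Lemma~\ref{lem:exclude}, $t<m$. By
Lemma~\ref{lem:notpower} and the last assertion of
Proposition~\ref{prop:bound}, $\mu=2$. Hence $m=2t$, and $t=d$ divides $q$. It
remains to exclude $p\ge5$, in which case $e\ge5$. Equation
\eqref{eq:reduced} reads $2\alpha_P+\beta_P=e+1$, so $\beta_P$ is even for
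$P\notin\cS$. If $\beta_P=2$, then $\alpha_P=(e-1)/2>e/3$, and $P$ is critical
by Proposition~\ref{prop:bound}. By Lemma~\ref{lem:critical}, a $t$-secant
contains at most $d-2$ such points. Its other points outside $\cS$ have
$\beta_P\ge4$. Now \eqref{eq:secant} gives
\[
 2q>e(2d-1)\ge3(q+1-d)-2(d-2)>3q-5d\ge2q,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:short}]
By Theorem~\ref{thm:parameters}, condition \eqref{eq:open} fails. If $p$
divides $m$ and $t$, then $m=q$. By~\cite[Proposition~2.11]{CW21}, the arc is
then the complement of a Baer subplane or an affine plane with at most one
point removed. Otherwise it appears in the list of~\cite[Theorem~6.10]{CW21}
recalled in Section~1. We keep the members with $t\le m$, noting that there is
no maximal arc with $1<m<q$ and that ovals are conics~\cite{Segre55}.
\end{proof}

Finally, the first alternative of Theorem~\ref{thm:parameters} does not force a
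nucleus. The following construction is valid in every characteristic.

\begin{proposition}\label{prop:example}
For every prime power $s$, the plane $\PG(2,s^4)$ contains a generalized
KM-arc of type $(0,s^2,s^4-s^3)$ whose $t$-secants are the lines of the
subplane $\PG(2,s)$.
\end{proposition}
\begin{proof}
Let $\F_{s^4}=\F_s(\xi)$, let $W=\F_s^3+\xi\F_s^3$, and let $\cB$ be the set of
points spanned by nonzero vectors $\bu+\xi\bu'$ of $W$. If $\bu,\bu'$ are
dependent, the point belongs to the subplane. Otherwise it lies outside the
subplane, on the line spanned by $\bu$ and $\bu'$. In this case it determines
$(\bu,\bu')$ up to $\F_s^*$, because no nonidentity element of
$\operatorname{PGL}(2,s)$ fixes $\xi$. Each line of the subplane thus contains
$(s+1)+(s^3-s)$ points of $\cB$. Let $\cS$ be the union of these lines with
$\cB$ removed. It meets each of them in $t=s^4-s^3$ points, and
$|\cS|=(s^2+s+1)t=s^4(s^2-1)+t$.

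Let any other line be given by a functional $\phi$, and put $E=\phi(\F_s^3)$.
Then $E$ has $\F_s$-dimension $2$ or $3$, and $\xi E\ne E$. The kernel of
$\phi$ on $W$ has dimension $6-\dim(E+\xi E)$. If $\dim E=3$, the line meets
the lines of the subplane in $s^2+s+1$ distinct points. The kernel has
dimension $2$, so exactly $s+1$ of these points are in $\cB$. If $\dim E=2$,
the line contains one point of the subplane and $s^2$ further points of the
union. The kernel has dimension $2$ or $3$, and the subplane point accounts for
a subspace of dimension $2$. Hence none or all of the further points are in
$\cB$. In every case the line meets $\cS$ in $0$ or $s^2$ points.
\end{proof}

\end{document}
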